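\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathcal S_+}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title[$N$-component defocusing Hirota equations]{Inverse scattering transform for the $N$-component defocusing Hirota equations with non-zero boundary conditions: unrestricted spectrum and poles of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inverse scattering transform for the defocusing coupled Hirota equations with non-zero boundary conditions is constructed for any number of components and with no hypothesis on the spectrum. We replace the matrix Riemann--Hilbert problem by one scalar Marchenko equation with a positive definite operator. It gives a bijection between the smooth potentials that converge rapidly at $+\infty$ and an explicitly described set of data, on which the flow is linear. This yields a global solution of the Cauchy problem for every such initial value with bounded derivatives. We then determine all reflectionless potentials. They have simple poles on the circle $|z|=q_0$ and poles of arbitrary order inside it, they are given by one closed formula, and their total intensity stays below the background.
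\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Nonlinear Schr\"odinger (NLS) systems describe wave packets in fibers, fluids and condensates. When such a system is integrable, the inverse scattering transform (IST) reduces its initial value problem to linear problems. For the scalar defocusing equation with non-zero boundary conditions (NZBC) this goes back to Zakharov and Shabat \cite{ZS73}. The vector case is harder, because some Jost eigenfunctions are not analytic in the spectral parameter.

We study the $N$-component defocusing Hirota equations
\begin{equation}\label{H}
iq_t+q_{xx}-2(|q|^2-q_0^2)q+i\sigma\big[q_{xxx}-3|q|^2q_x-3(q^\dagger q_x)q\big]=0,\qquad q(x,t)\in\mathbb C^N,
\end{equation}
where $\sigma\in\R$ and $q\to q_+$ as $x\to+\infty$, with $|q_+|=q_0>0$. The case $N=2$ is the defocusing-defocusing coupled Hirota system, and $\sigma=0$ is the Manakov system. The scaling $q=q_0u(q_0x,q_0^2t)$ only changes $\sigma$, so we set $q_0=1$.

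For the Manakov system, the IST with NZBC was developed in \cite{PAB,BK}. It was extended to more components in \cite{PBT,BKP} and to non-parallel boundary vectors in \cite{ABP}. Further references, including those for $N\ge4$, can be found in \cite{GZW}, where long-time asymptotics are derived. Han, Ma, Ye and Zhang \cite{HMYZ} treated \eqref{H} with $N=2$ and parallel boundary vectors, and obtained simple-pole and double-pole solutions. Non-parallel and orthogonal vectors were considered in \cite{HMZ}.

These works formulate a matrix Riemann--Hilbert (RH) problem under assumptions on the zeros of the scattering coefficients. In \cite{HMYZ} the zeros are finite in number, non-real, and of order one or two. Solvability of the RH problem and regularity of the double-pole solutions are not proved there. To our knowledge, neither a description of the range of the transform nor a classification of the reflectionless potentials is available for $N\ge2$. We prove the following for every $N$.
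\begin{enumerate}
\item A scalar Marchenko equation defines a bijective transform that linearizes \eqref{H}. No assumption is made on the number, order or position of the zeros, or on the potential at $-\infty$ (Theorems \ref{T1} and \ref{T2}).
\item The transform solves the Cauchy problem for all time when the initial value has bounded derivatives (Theorem \ref{T3}). Boundary vectors in any relative position are included (Corollary \ref{Cor}).
\item One formula gives regular solutions with any finite number of poles of any orders, and it contains every reflectionless potential (Theorems \ref{T4} and \ref{T5}).
\end{enumerate}

Several tools are borrowed. Triangular factorization is the basis of the dressing method \cite{ZS74}, and our scalar Lax operator is that of the constrained KP hierarchy \cite{KSS}. Vector solitons were built from a scalar problem in \cite{DMKM}, and matrix formulas for multiple poles appear in \cite{ADM,Sakh}. Contours that avoid singularities were used in \cite{Zhou,BM}. Scalar flows with unrestricted behavior at one or both ends were constructed from Weyl functions in \cite{GR,KWXZ}. The new ingredient is the identity \eqref{C}, which together with positivity characterizes the data on a non-zero background.

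Section \ref{S2} treats the direct problem. Section \ref{S3} gives the asymptotic behavior of the data and their spectral representation. Section \ref{S4} solves the inverse problem and the Cauchy problem. Section \ref{S5} deals with poles of arbitrary order, and Section \ref{S6} concludes.

\section{Direct scattering problem}\label{S2}

Let $\Sp$ be the space of smooth functions on $\R$ that decrease rapidly, with all derivatives, as $x\to+\infty$. Our potentials form the class $\mathcal Q=q_++\Sp$. We use two classes of kernels, and identify a kernel with its integral operator.
\begin{itemize}
\item $\mathcal K$: kernels that vanish for $y<x$, are smooth on $\{x\le y\}$, and decrease rapidly with all derivatives on each set $\{a\le x\le y\}$.
\item $\mathcal F$: smooth kernels on $\R^2$ that decrease rapidly with all derivatives on each quadrant $\{x,y\ge a\}$.
\end{itemize}
A family depending on $t$ is called \emph{smooth} if these bounds also hold for its $t$-derivatives, locally uniformly in $t$. We write $\dagger$ for adjoints and $\langle u,v\rangle=\int\bar uv$. Scalar operators act on vectors componentwise.

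Put $D=-i\partial_x$ and $D^{-1}u=-i\int_x^\infty u$. A Volterra operator $V$, with kernel smooth on $\{x\le y\}$, satisfies
\begin{equation}\label{DV}
DV=iV(x,x)-iV_x,\qquad VD=iV(x,x)+iV_y .
\end{equation}
Hence the sums $X=X_++X_-$ of a differential operator and a Volterra operator form an algebra, and $[D,V]$ is Volterra. Suppose that the kernel of $X_-$ is bounded in $y$ for each $x$, and that $Xe^{izx}=0$ for $\im z>0$. Then $X=0$, by uniqueness of the Laplace transform.

\subsection{Jost solutions and transformation operator}

The spatial part of the Lax pair is $\psi_x=(ikJ+iQ)\psi$, with $J=\diag(1,-I_N)$ and $Q=\left(\begin{smallmatrix}0&-q^\dagger\\ q&0\end{smallmatrix}\right)$. For $(f,g)=e^{ikx}\psi$ it reads
\begin{equation}\label{fg}
Df+q^\dagger g=2kf,\qquad Dg=qf .
\end{equation}
Let $k=k(z)=\frac12(z+z^{-1})$. The Jost solution is $(f,g)=e^{izx}(m,n/z)$, where
\begin{equation}\label{mn}
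m'=\tfrac iz(m-q^\dagger n),\qquad n'=iz(qm-n),\qquad (m,n)\to(1,q_+)\quad(x\to+\infty).
\end{equation}
For $\im z>0$, eliminating $g$ gives $\Lambda f=2kf$. Here and below
\[
\Lambda=D+q^\dagger D^{-1}q,\qquad \Lambda_0=D+D^{-1}.
\]

\begin{proposition}\label{P1}
Let $q\in\mathcal Q$. The functions $m,n$ are analytic for $\im z>0$, smooth for $\im z\ge0$, and tend to $1,q$ as $z\to\infty$. There is exactly one $K\in\mathcal K$ such that $W=I+K$ satisfies
\begin{equation}\label{int}
\Lambda W=W\Lambda_0 .
\end{equation}
Moreover $W^{-1}=I+L$ with $L\in\mathcal K$, and
\begin{equation}\label{W1}
f=We^{izx},\qquad W1=q^\dagger q_+,\qquad K(x,x)=-L(x,x)=\int_x^\infty(|q|^2-1).
\end{equation}
Smooth families $q$ give smooth families $K$ and $L$.
\end{proposition}

\begin{proof}
The vector $\nu=(m,n/z)$ solves $\nu'=(A_z+iQ-iQ_+)\nu$, where
\[
A_z=i\begin{pmatrix}1/z&-q_+^\dagger\\ q_+&-zI_N\end{pmatrix}.
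\]
On vectors $(0,e)$ with $e\perp q_+$ we have $A_z=-iz$. On the span of $(1,0)$ and $(0,q_+)$ it has rank one and trace $-2i\lambda$, where $\lambda=\frac12(z-z^{-1})$. On that span $e^{-sA_z}=I+A_z(1-e^{2i\lambda s})/(2i\lambda)$. Thus $\|e^{-sA_z}\|\le C(1+s)$ for $s\ge0$, uniformly in $\im z\ge0$, $z\ne0$.

By Neumann iteration from $+\infty$, the equation for $\nu$ with a rapidly decreasing source has exactly one rapidly decreasing solution, with weighted bounds uniform in $z$. Differentiating the equation shows that each derivative in $x$, $z$ or $t$ costs at most a fixed power of $|z|+|z|^{-1}$. Applied to $\nu-(1,q_+/z)$, this gives the Jost solution and its analyticity.

System \eqref{mn} has formal solutions $\sum(m_j,n_j)z^{-j}$ and $\sum(\tilde m_j,\tilde n_j)z^j$, given by
\begin{align*}
m_0&=1,& n_0&=q,& m_{j+1}'&=i(m_j-q^\dagger n_j),& n_{j+1}&=qm_{j+1}+in_j',\\
\tilde m_0&=q^\dagger q_+,&\tilde n_0&=q_+,&\tilde n_{j+1}'&=i(q\tilde m_j-\tilde n_j),&\tilde m_{j+1}&=q^\dagger\tilde n_{j+1}-i\tilde m_j'.
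\end{align*}
All coefficients with $j\ge1$ are taken in $\Sp$. We apply the bounds above to the remainders of long truncations. This shows that the two series are asymptotic expansions in $\Sp$ at $z=\infty$ and $z=0$, and that they can be differentiated. In particular $m,n$ are smooth at $z=0$.

Consequently, for any $l$, $m-1$ is a combination of $(z+i)^{-1},\dots,(z+i)^{-l}$ plus a smooth remainder that is $O(z^{-l-1})$ with all derivatives, all with values in $\Sp$. By the Paley--Wiener theorem,
\[
m=1+\int_0^\infty K(x,x+s)e^{izs}ds\quad\text{with } K\in\mathcal K .
\]
The values of $\tilde m_0$ and $m_1=iK(x,x)$ give the formulas for $W1$ and $K(x,x)$.

The operator $\Lambda W-W\Lambda_0$ annihilates $e^{izx}$ for $\im z>0$, which proves \eqref{int}. Conversely, \eqref{int} implies that $f=We^{izx}$ and $g=D^{-1}qf$ form the Jost solution, so $K$ is unique. Finally, $L(x,y)=-K(x,y)-\int_x^yK(x,s)L(s,y)ds$. Gronwall's inequality, applied to this equation and its derivatives, gives $L\in\mathcal K$.
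\end{proof}

\subsection{Adjoint problem and scattering data}

The adjoint of $\Lambda$ is $\Lambda^\dagger=D+iq^\dagger\int_{-\infty}^xq\,\cdot$, so that
\begin{equation}\label{rankN}
(\Lambda-\Lambda^\dagger)v=-iq^\dagger\int_\R qv .
\end{equation}
We define the \emph{scattering data} $(F,r)$ of $q$ by
\begin{equation}\label{data}
M=I+F=W^{-1}W^{-\dagger},\qquad p^\dagger=W^{-1}q^\dagger,\qquad r=p-q_+ .
\end{equation}
Let $\mathcal D$ be the set of pairs $(F,r)$ such that $F\in\mathcal F$ is Hermitian, $r\in\Sp$ is $\mathbb C^N$-valued with $q_+^\dagger r=0$, and
\begin{gather}
F_x+F_y+\int_x^\infty F(s,y)ds+\int_y^\infty F(x,s)ds=r(x)^\dagger r(y),\label{C}\\
\langle u,(I+F)u\rangle\ge0\qquad\text{for all }u\in C_c^\infty(\R).\label{Pos}
\end{gather}
Since $p(x)^\dagger p(y)=1+r(x)^\dagger r(y)$, identity \eqref{C} is the kernel form of
\begin{equation}\label{Cop}
(\Lambda_0M-M\Lambda_0^\dagger)u=-ip^\dagger\int_\R pu ,
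\end{equation}
where $u\in\Sp$ vanishes near $-\infty$. Within $\mathcal F$, it is also equivalent to
\begin{equation}\label{Cd}
(\partial_x+\partial_y)(F_{xy}-F)=r'(x)^\dagger r'(y).
\end{equation}

\begin{proposition}\label{P2}
The scattering data of every $q\in\mathcal Q$ belong to $\mathcal D$. Smooth families have smooth data.
\end{proposition}

\begin{proof}
By \eqref{W1}, $p^\dagger q_+=1$, so $r\perp q_+$. Clearly $r\in\Sp$ and \eqref{Pos} holds. By \eqref{int},
\[
\Lambda_0M-M\Lambda_0^\dagger=W^{-1}(\Lambda-\Lambda^\dagger)W^{-\dagger}.
\]
Together with \eqref{rankN} this gives \eqref{Cop}, and hence \eqref{C} off the diagonal.

For $x\le y$ we have $F=L(x,y)+\int_y^\infty L(x,s)\overline{L(y,s)}ds$, which lies in $\mathcal K$. It remains to prove smoothness across the diagonal. Let $G$ be the sum of the two integrals in \eqref{C}. Then
\[
F(x,y)=\int_0^\infty\big[G(x+s,y+s)-r(x+s)^\dagger r(y+s)\big]ds .
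\]
The kernel $G$ is continuous, and it is $C^{j+1}$ whenever the piecewise smooth kernel $F$ is $C^j$. So $F$ is smooth by induction.
\end{proof}

\section{Asymptotic behavior and spectral representation}\label{S3}

\subsection{Growth at $-\infty$}

\begin{proposition}\label{P3}
If $q\in\mathcal Q$ is bounded, then for $a\le0$
\[
\|L\|_{L^2((a,\infty)^2)}+\|r\|_{L^2(a,\infty)}\le Ce^{3|a|/2},\qquad \|F\|_{L^2((a,\infty)^2)}\le Ce^{3|a|}.
\]
For a bounded smooth family, $C$ is locally uniform in $t$.
\end{proposition}

\begin{proof}
Let $\ell(x)=\|L(x,\cdot)\|_{L^2}$ and $I(x)=\int_x^\infty\ell$, so that $F(x,x)=L(x,x)+\ell(x)^2$. Integrating \eqref{C} along the diagonal, and using \eqref{W1} and Minkowski's inequality, we get
\[
\ell(x)^2+\int_x^\infty|r|^2=\int_x^\infty(|q|^2-1)+\iint_{(x,\infty)^2}F
\le\int_x^\infty(|q|^2-1)+2\int_x^\infty|L1|+I(x)^2 .
\]
Again by \eqref{W1}, $L1=W^{-1}w$ with $w=1-q^\dagger q_+$. Thus $|L1|(s)\le|w(s)|+\ell(s)\|w\|_{L^2(s,\infty)}$. For $x\le0$ the right side above is therefore at most $C(1+|x|)+2I(x)^2$. Since $\ell=-I'$, Gronwall's inequality gives $I(x)\le Ce^{\sqrt2|x|}$. This bounds $L$ and $r$, and then $F=L+L^\dagger+LL^\dagger$.
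\end{proof}

\subsection{Contour representation}

Suppose now that $q\in\mathcal Q$ has all derivatives bounded. Put $c_0=16(1+\|q\|_\infty\|q'\|_\infty)$ and
\[
\mathcal C=\{\xi+i\eta(\xi):\xi\in\R\},\qquad \eta(\xi)=\min(4,c_0\xi^{-2}).
\]
This contour passes above the unit disc and approaches the real axis at infinity.

\begin{proposition}\label{P4}
The data of $q$ have the form
\begin{equation}\label{rep}
\begin{aligned}
\bar r(x)&=r_0(x)+\int_{\mathcal C}\alpha(z)e^{izx}dz,\qquad\qquad F_1(x,y)=\int_{\mathcal C}\alpha_1(z;y)e^{izx}dz,\\
F(x,y)&=F_0(x,y)+F_1(x,y)+\overline{F_1(y,x)}+\iint_{\mathcal C^2}\alpha_2(z,w)e^{izx-i\bar wy}dz\,d\bar w .
\end{aligned}
\end{equation}
Here $r_0$, $F_0$ and $\alpha_1(z;\cdot)$ are Schwartz functions. The amplitudes $\alpha$ and $\alpha_2$, and every Schwartz seminorm of $\alpha_1$, decrease rapidly along the contours.
\end{proposition}

\begin{proof}
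For $\zeta$ in $\Pi=\{\im\zeta<0,\ |\zeta|>1\}$ put $\kappa=k(\zeta)$ and $\delta=-\im\kappa>0$. Let $\Sigma\subset\Pi$ be the closed region between the line $\im\zeta=-4$ and $\overline{\mathcal C}$. In $\Sigma$ we have $\delta\ge\frac38\eta(\operatorname{Re}\zeta)\ge c|\zeta|^{-2}$. Call a function \emph{negligible} if it is analytic in $\Pi$ and is $O(|\zeta|^{-j})$ in $\Sigma$ for every $j$.

Fix a smooth real $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put
\[
e_\zeta=D(\chi e^{i\zeta x}),\qquad a_\zeta=(\Lambda_0^\dagger-2\kappa)e_\zeta=(D-\zeta^{-1})(e^{i\zeta x}D\chi).
\]
By Proposition \ref{P3}, the transforms $\hat r(\zeta)=\int re_\zeta$ and $\Phi_\zeta=Fe_\zeta$ exist for $\im\zeta\le-4$. We show that they extend to negligible functions.

\emph{Step 1: analytic continuation.} The Dirac operator $\mathcal L=JD+\left(\begin{smallmatrix}0&q^\dagger\\q&0\end{smallmatrix}\right)$ is self-adjoint on $H^1(\R)$. Let $w_\zeta=W^{-\dagger}a_\zeta$, which lies in $\Sp$ and vanishes for $x<-1$. Define
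\[
(f,g)=e^{i\kappa x}(\mathcal L-\kappa)^{-1}e^{-i\kappa x}(w_\zeta,0).
\]
This pair is analytic in $\Pi$ and solves
\begin{equation}\label{inh}
Df+q^\dagger g-2\kappa f=w_\zeta,\qquad Dg=qf .
\end{equation}

Let $\im\zeta\le-4$. By Proposition \ref{P3}, $v=W^{-\dagger}e_\zeta$ lies in $L^2$, and $\|v\|_{L^2(-\infty,a)}\le Ce^{(|\im\zeta|-3/2)a}$ for $a\le0$. By the adjoint of \eqref{int}, the pair $(v,i\int_{-\infty}^xqv)$ solves \eqref{inh}. Its product with $e^{-i\kappa x}$ is in $L^2$, because $\delta\le|\im\zeta|/2$. So it equals $(f,g)$. Writing $\perp$ for the component orthogonal to $q_+$, we obtain from \eqref{data}
\begin{equation}\label{cont}
\hat r(\zeta)=-ig_\perp(0)+\int_0^\infty q_\perp f,\qquad \Phi_\zeta=W^{-1}f\quad\text{on }x>0 .
\end{equation}

\emph{Step 2: $g(0)$ is negligible.} Fix $l\ge2$, and let $\zeta\in\Sigma$ be large. Integration by parts gives $w_\zeta=e^{i\zeta x}\beta+O(|\zeta|^{-l})$ in $L^2(-1,\infty)$. Here $\beta$ is supported in $[-1,0]$ and is $O(|\zeta|)$ with all $x$-derivatives. Put
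\[
\vartheta=\sum_{j=1}^l\vartheta_j(2\kappa)^{-j},\qquad \vartheta_1=q,\qquad \vartheta_{j+1}=-D\vartheta_j+\sum_{s=1}^{j-1}\vartheta_sq^\dagger\vartheta_{j-s}.
\]
Then $\epsilon=q-D\vartheta-\vartheta(2\kappa-q^\dagger\vartheta)=O(|\zeta|^{-l})$ uniformly on $\R$. Also $q^\dagger\vartheta=|q|^2/(2\kappa)+iq^\dagger q'/(2\kappa)^2+O(|\zeta|^{-3})$, so the choice of $c_0$ gives $|\im(q^\dagger\vartheta)|\le\delta/2$. The function
\[
u=-e^{i\zeta x}\sum_{j=0}^l\zeta^{-j-1}(\vartheta q^\dagger-D)^j(\vartheta\beta)
\]
is supported in $[-1,0]$ and satisfies $(D-\vartheta q^\dagger)u+\vartheta e^{i\zeta x}\beta=O(|\zeta|^{-l})$. Define $(\tilde f,\tilde g)$ by
\[
(D+q^\dagger\vartheta-2\kappa)\tilde f=e^{i\zeta x}\beta-q^\dagger u,\qquad \tilde f=0\ \text{ for }x\ge0,\qquad \tilde g=\vartheta\tilde f+u .
\]
Then $|\tilde f|\le C|\zeta|e^{3\delta x/2}$ for $x\le0$, and
\[
D\tilde f+q^\dagger\tilde g-2\kappa\tilde f=e^{i\zeta x}\beta,\qquad q\tilde f-D\tilde g=\epsilon\tilde f-(D-\vartheta q^\dagger)u-\vartheta e^{i\zeta x}\beta .
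\]
After multiplication by $e^{-i\kappa x}$, this pair solves \eqref{inh} with an $L^2$ error $O(|\zeta|^{2-l})$. The resolvent has norm $O(|\zeta|/\delta)$ from $L^2$ to $H^1$, and $\tilde g(0)=0$. Hence $g(0)=O(|\zeta|^{5-l})$, where $l$ is arbitrary.

\emph{Step 3: the right half-line.} The function $E=|f|^2-|g|^2$ satisfies $E'=4\delta|f|^2+2\operatorname{Re}(i\bar fw_\zeta)$. Suppose first that the source has compact support. Beyond the support, $e^{-2\delta x}E$ increases and tends to zero, so $E\le0$ there. Integration gives
\[
\|f\|_{L^2(0,\infty)}\le\delta^{-1/2}|g(0)|+\delta^{-1}\|w_\zeta\|_{L^2(0,\infty)}.
\]
Truncation and Fatou's lemma extend this bound to the actual source. So $f$ is negligible in $L^2(0,\infty)$. By \eqref{cont}, $\hat r$ is negligible, and $\Phi_\zeta$ is negligible in $L^2(0,\infty)$.

Identity \eqref{Cop}, applied to $e_\zeta$ and continued analytically, gives
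\begin{equation}\label{ode}
(D-\zeta)(D-\zeta^{-1})\Phi_\zeta=D\big(Fa_\zeta-ir^\dagger\hat r(\zeta)\big).
\end{equation}
The right side is negligible in $\Sp$. This equation extends $\Phi_\zeta$ to all $x$ and makes it negligible, with all derivatives, on compact intervals. We now integrate $D-\zeta^{-1}$ forward from $0$, using $\im\zeta^{-1}\ge c|\zeta|^{-4}$, and then $D-\zeta$ backward from $+\infty$. Only powers of $|\zeta|$ are lost, so $\Phi_\zeta$ is negligible in $\Sp$.

\emph{Step 4: inversion.} Pairing \eqref{ode} with $\chi e^{i\zeta'x}$ gives, with $\kappa'=k(\zeta')$,
\[
2(\overline{\kappa'}-\kappa)\langle e_{\zeta'},Fe_\zeta\rangle=\langle\Phi_{\zeta'},a_\zeta\rangle-\langle a_{\zeta'},\Phi_\zeta\rangle-i\hat r(\zeta')^\dagger\hat r(\zeta).
\]
Since $|\overline{\kappa'}-\kappa|\ge\delta+\delta'$, the double transform continues analytically in $(\overline{\zeta'},\zeta)$ and decreases rapidly in both variables on $\Sigma^2$.

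The difference $e_\zeta-\zeta\chi e^{i\zeta x}$ is a fixed test function times $e^{i\zeta x}$. So all these estimates hold with $\chi e^{i\zeta x}$ in place of $e_\zeta$. Split $r=\chi r+(1-\chi)r$, and split $F$ in the same way in both variables. The parts containing only $1-\chi$ are Schwartz. For the other parts, invert the Laplace transforms on $\im z=4$, where $z=\bar\zeta$, and move the contours to $\mathcal C$. This gives \eqref{rep}.
\end{proof}

The amplitudes in \eqref{rep} replace the reflection coefficients and norming constants. They were obtained from the resolvent of a self-adjoint operator at non-real points, so no scattering coefficient had to be inverted.

\section{Inverse problem}\label{S4}

\subsection{Marchenko equation and reconstruction formula}

\begin{theorem}[Reconstruction formula]\label{T1}
The map $q\mapsto(F,r)$ is a bijection from $\mathcal Q$ onto $\mathcal D$. For $(F,r)\in\mathcal D$, the operator $I+F$ is positive definite and invertible on every $L^2(a,\infty)$. The equation
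\begin{equation}\label{GLM}
K(x,y)+F(x,y)+\int_x^\infty K(x,s)F(s,y)ds=0,\qquad y\ge x,
\end{equation}
therefore has a unique solution $K(x,\cdot)\in L^2(x,\infty)$ for every $x$, and
\begin{equation}\label{rec}
q(x)=q_++r(x)+\int_x^\infty\overline{K(x,y)}\,\big(q_++r(y)\big)dy .
\end{equation}
Smooth families correspond to smooth families.
\end{theorem}

\begin{proof}
Let $(F,r)\in\mathcal D$, $M=I+F$ and $p=q_++r$. On $L^2(a,\infty)$ the operator $F$ is compact and $M\ge0$. Let $u$ lie in the finite-dimensional kernel of $M$, and extend it by zero. Since $M\ge0$ on every larger half-line, $Mu=0$ on all of $\R$. So $u=-Fu\in\Sp$.

By \eqref{Cop}, $M\Lambda_0^\dagger u=ip^\dagger\int pu$. Pairing with $u$ gives $\int pu=0$, and in particular $\int u=0$. Thus $\Lambda_0^\dagger u=Du+i\int_{-\infty}^xu$ is again in the kernel. A non-trivial kernel would therefore contain an eigenfunction of $\Lambda_0^\dagger$. Its primitive would solve an ordinary differential equation with constant coefficients and vanish on a half-line, which is impossible. So $M$ is invertible.

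After the shift $y\mapsto y-x$, equation \eqref{GLM} is posed in $L^2(0,\infty)$. Its operator depends smoothly on $x$ and $t$, and tends to $I$ as $x\to+\infty$. Differentiating the equation gives $K\in\mathcal K$, smoothly in $t$.

Let $W=I+K$. By \eqref{GLM}, the kernel of $WM-I$ vanishes for $y>x$, and so does that of $WMW^\dagger-I$. The latter is Hermitian, hence $WMW^\dagger=I$. Define $q^\dagger=Wp^\dagger$, which is \eqref{rec}. Then $q\in\mathcal Q$. By \eqref{DV}, $W\Lambda_0W^{-1}=D+V$ with $V$ Volterra, and
\[
V-V^\dagger=W(\Lambda_0M-M\Lambda_0^\dagger)W^\dagger .
\]
By \eqref{Cop} the right side has kernel $-iq(x)^\dagger q(y)$. So $V=q^\dagger D^{-1}q$, and \eqref{int} holds. By the uniqueness in Proposition \ref{P1}, the data of $q$ are $(F,r)$.

Conversely, for the data of any $q\in\mathcal Q$, the identity $WM=W^{-\dagger}$ is \eqref{GLM} for $y>x$, and \eqref{rec} follows from \eqref{data}. So the map is injective.
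\end{proof}

\subsection{Time evolution}

Put $\omega(z)=z^2+\sigma(z^3+3z)$ and $\Omega=\omega(D)$.

\begin{theorem}\label{T2}
A smooth family in $\mathcal Q$ solves \eqref{H} if and only if its data satisfy the linear equations
\begin{equation}\label{lin}
\bar r_t=i\Omega\bar r,\qquad F_t=i(\Omega F-F\Omega).
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi(s)=s^2-2+\sigma s^3$. Then $\varphi(\Lambda_0)-\Omega$ is Volterra, so \eqref{int} gives $(W\Omega W^{-1})_+=\varphi(\Lambda)_+$. By \eqref{DV} this operator equals
\[
B=D^2+2(|q|^2-1)+\sigma\big(D^3+3|q|^2D-3iq_x^\dagger q\big)=B^\dagger .
\]
Equation \eqref{H} is exactly $q^\dagger_t=iBq^\dagger$.

Suppose that \eqref{lin} holds, and put $X=W_tW^{-1}+iW\Omega W^{-1}$. Differentiating $WMW^\dagger=I$ gives $X+X^\dagger=0$. So $X_-=0$ and $X=iB$. Since $\Omega$ annihilates constants,
\[
q_t^\dagger=W_tp^\dagger+iW\Omega p^\dagger=Xq^\dagger=iBq^\dagger .
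\]

Conversely, suppose that \eqref{H} holds. The commutator $[B,\Lambda]=-[\varphi(\Lambda)_-,\Lambda]$ is Volterra. It therefore equals
\[
[B,q^\dagger D^{-1}q]_-=(Bq^\dagger)D^{-1}q-q^\dagger D^{-1}\overline{(B\bar q)},
\]
which gives $\Lambda_t=i[B,\Lambda]$. The operator $R=W_t+iW\Omega-iBW$ belongs to $\mathcal K$. Differentiating \eqref{int} shows that $\Lambda R=R\Lambda_0$. So $W+R$ also satisfies \eqref{int}, and $R=0$ by uniqueness. Hence $(W^{-1})_t=i(\Omega W^{-1}-W^{-1}B)$, and \eqref{lin} follows from \eqref{data}.
\end{proof}

\subsection{The Cauchy problem}

For $\varepsilon>0$, let $G_\varepsilon(t)$ be convolution with $\frac1{2\pi}\int_\R e^{izx+it\omega(z)-\varepsilon z^4}dz$. This function and its derivatives decay faster than any exponential.

\begin{theorem}\label{T3}
Let $q^0\in\mathcal Q$ have all derivatives bounded, and let $(F^0,r^0)$ be its data. The limits
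\begin{equation}\label{flow}
\bar r(t)=\lim_{\varepsilon\downarrow0}G_\varepsilon(t)\overline{r^0},\qquad F(t)=\lim_{\varepsilon\downarrow0}G_\varepsilon(t)F^0G_\varepsilon(t)^\dagger
\end{equation}
exist and form a smooth family in $\mathcal D$ for $t\in\R$. Equations \eqref{GLM} and \eqref{rec} then give a smooth solution $q$ of \eqref{H} on $\R^2$ with $q(\cdot,0)=q^0$. Every bounded smooth family in $\mathcal Q$ that solves this Cauchy problem on a time interval coincides with $q$.
\end{theorem}

\begin{proof}
In \eqref{rep}, the operator $G_\varepsilon(t)$ multiplies $e^{izx}$ by $e^{it\omega(z)-\varepsilon z^4}$. This factor is bounded on $\mathcal C$ for $\varepsilon\le1$ and bounded $t$, since $\im\omega=O(\xi^2\eta)=O(1)$ there. So the limits exist, locally uniformly with all derivatives. They are obtained from \eqref{rep} by replacing $e^{izx}$ with $e^{izx+it\omega(z)}$ and applying $e^{it\Omega}$, or its conjugate in the variable $y$, to the Schwartz functions. In particular they solve \eqref{lin}.

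For $z\in\mathcal C$ and $x\ge1$ we have $|e^{izx}|\le C_j|z|^{2j}x^{-j}$. Hence $r(t)\in\Sp$ and $F(t)\in\mathcal F$, smoothly in $t$. Hermitian symmetry, the relation $r\perp q_+$ and identity \eqref{Cd} are preserved by the convolutions and by the limit.

For $u\in C_c^\infty$ put $u_\varepsilon=G_\varepsilon(t)^\dagger u$. Then $\|u_\varepsilon\|\le\|u\|$, and \eqref{Pos} extends to $u_\varepsilon$ by Proposition \ref{P3}. Thus
\[
\langle u,(I+F(t))u\rangle\ge\limsup_{\varepsilon\downarrow0}\,\langle u_\varepsilon,(I+F^0)u_\varepsilon\rangle\ge0 .
\]
So the family stays in $\mathcal D$, and Theorems \ref{T1} and \ref{T2} give the solution.

Now take any bounded solution. Its data satisfy \eqref{lin} and the bounds of Proposition \ref{P3}. These bounds allow the kernel of $G_\varepsilon(t-s)$ to be used as a test function. Hence $G_\varepsilon(t-s)\bar r(s)$ and $G_\varepsilon(t-s)F(s)G_\varepsilon(t-s)^\dagger$ do not depend on $s$. As $G_\varepsilon(0)$ is an approximate identity, the data are given by \eqref{flow}.
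\end{proof}

\begin{corollary}\label{Cor}
Suppose in addition that $q^0-q_-$ decreases rapidly with all derivatives at $-\infty$, for some unit vector $q_-$. Then so does $q(\cdot,t)-q_-$, locally uniformly in $t\in\R$.
\end{corollary}

\begin{proof}
Subtract from $q$ a fixed smooth function equal to $q_\pm$ near $\pm\infty$. In \eqref{H}, the linear part $i\partial_x^2-\sigma\partial_x^3$ is skew-adjoint, and the coefficient $3\sigma(|q|^2I+qq^\dagger)$ of $q_x$ is Hermitian. The standard energy method \cite{Kato} therefore gives a local solution for which the difference $v$ lies in every $H^l$. The weighted energy inequality
\[
\tfrac d{dt}\|\langle x\rangle^jv\|_{H^l}^2\le C\big(1+\|\langle x\rangle^jv\|_{H^l}^2+\|\langle x\rangle^{j-1}v\|_{H^{l+2}}^2\big)
\]
shows, by induction on $j$, that $v$ stays in the Schwartz class.

On its maximal interval this solution equals the global solution of Theorem \ref{T3}. It also equals the global solution constructed from $-\infty$ by the reflection $x\mapsto-x$, $\sigma\mapsto-\sigma$. The first controls all Schwartz seminorms of $v$ on $x\ge0$, and the second controls them on $x\le0$. So $v$ has a Schwartz limit at any finite endpoint and can be continued. The maximal interval is therefore $\R$.
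\end{proof}

\section{Solutions with poles of arbitrary order}\label{S5}

In this section $q-q_\pm$ decreases rapidly with all derivatives at $\pm\infty$, and $|q_-|=1$. Let $(m^-,n^-)$ be the solution of the differential equations in \eqref{mn} that tends to $(1,q_-)$ at $-\infty$. By the reflection $(x,z)\mapsto(-x,-z)$, it has the properties of Proposition \ref{P1} for $\im z\le0$. The $x$-independent expression
\begin{equation}\label{h}
(z^2-1)h(z)=z^2\,\overline{m^-(\bar z)}\,m(z)-n^-(\bar z)^\dagger n(z)
\end{equation}
defines the scattering coefficient $h$, denoted $h_{11}$ in \cite{HMYZ}. For real $z$ one finds in the same way
\begin{equation}\label{J}
z^2|m|^2-|n|^2=z^2|m^-|^2-|n^-|^2=z^2-1 .
\end{equation}
The potential is \emph{reflectionless} if $(m,n)=h\,(m^-,n^-)$ for real $z\ne0,\pm1$. For $N=2$ this means that both reflection coefficients of \cite{HMYZ} vanish.

\subsection{Explicit solutions}

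An \emph{admissible set} consists of:
\begin{itemize}
\item distinct points $z_1,\dots,z_{G_1}$ with $\im z_g>0$ and $|z_g|=1$, together with constants $c_g>0$;
\item distinct points $\theta_1,\dots,\theta_{G_2}$ with $\im\theta_j>0$ and $|\theta_j|<1$, together with orders $d_j\ge1$ and $d_j\times N$ matrices $Z_j$. Each $Z_j$ has a non-zero last row and satisfies $Z_jq_+=0$.
\end{itemize}
Let $A$ be block diagonal, with $1\times1$ blocks $z_g$ followed by upper Jordan blocks of size $d_j$ and eigenvalue $\theta_j$. Let $b$ be the row vector with $1$ in the first position of each block and zeros elsewhere. Let $Z$ consist of $G_1$ zero rows followed by the $Z_j$. Define
\begin{gather*}
H=\diag(c_1,\dots,c_{G_1},0,\dots,0)+\sum_{j\ge1}A^jZZ^\dagger A^{\dagger j},\qquad \Gamma=\int_0^\infty e^{iAs}He^{-iA^\dagger s}ds,\\
E(x,t)=be^{i(Ax+\omega(A)t)},\qquad Y(x,t)=\int_x^\infty E(s,t)^\dagger E(s,t)\,ds,\qquad S=\Gamma^{-1}+Y .
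\end{gather*}
The entries of $E$ in the block of $\theta_j$ are $\frac1{l!}\partial_\theta^le^{i(\theta x+\omega(\theta)t)}$ at $\theta=\theta_j$, for $l<d_j$. They are linearly independent, so $Y>0$.

\begin{theorem}\label{T4}
For every admissible set, $H$, $\Gamma$ and $S$ are positive definite, and
\begin{equation}\label{sol}
q=\big(1-iEA^{-1}S^{-1}E^\dagger\big)q_++Z^\dagger\Gamma^{-1}S^{-1}E^\dagger
\end{equation}
is a smooth solution of \eqref{H} on $\R^2$. It converges exponentially at both ends and is reflectionless, with
\begin{equation}\label{Bl}
h(z)=\prod_g\frac{z-z_g}{z-\bar z_g}\prod_j\Big(\frac{z-\theta_j}{z-\bar\theta_j}\Big)^{d_j},\qquad q_-=\overline{h(0)}\,q_+ .
\end{equation}
If the set is not empty, then $|q(x,t)|<1$ everywhere.
\end{theorem}

\begin{proof}
The kernel of $H$ is invariant under $A^\dagger$. If it were non-trivial, it would contain an eigenvector of $A^\dagger$, that is, the last basis vector of a block. Admissibility excludes this. So $H$, $\Gamma$ and $S$ are positive definite. By construction $A\Gamma-\Gamma A^\dagger=iH$ and $A^{-1}HA^{-\dagger}-H=ZZ^\dagger$. Therefore
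\begin{equation}\label{Ly}
(A+A^{-1})\Gamma-\Gamma(A+A^{-1})^\dagger=-iZZ^\dagger .
\end{equation}

Put $F(x,y)=E(x)\Gamma E(y)^\dagger$ and $r^\dagger=EZ$. Since $D^{\pm1}E=EA^{\pm1}$, identity \eqref{C} is equivalent to \eqref{Ly}. Conditions \eqref{Pos} and \eqref{lin} are clear. The solution of \eqref{GLM} is $K=-E(x)S(x)^{-1}E(y)^\dagger$, and \eqref{rec} becomes \eqref{sol}. By Theorems \ref{T1} and \ref{T2} it solves \eqref{H}. Its Jost function is
\[
m=1-iES^{-1}(z-A^\dagger)^{-1}E^\dagger .
\]

Let $U=e^{i(Ax+\omega(A)t)}$ and $Y_0=Y(0,0)$. Then $S=U^\dagger(Y_0+U^{-\dagger}\Gamma^{-1}U^{-1})U$, and $U^{-1}\to0$ exponentially as $x\to-\infty$. Using $Y_0A-A^\dagger Y_0=ib^\dagger b$, we find
\[
m\to1-ibY_0^{-1}(z-A^\dagger)^{-1}b^\dagger=\frac{\det(z-A^\dagger-ib^\dagger bY_0^{-1})}{\det(z-A^\dagger)}=\frac{\det(z-A)}{\det(z-A^\dagger)}.
\]
Denote this limit by $h_0(z)$. In the same way $q\to q_-=\overline{h_0(0)}q_+$. Both limits are attained exponentially, with all derivatives.

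For real $z\neq0,\pm1$, equation \eqref{mn} now gives $q_-^\dagger n\to h_0$, while \eqref{J} gives $|n|\to1$. Hence $n\to h_0q_-$ and $(m,n)=h_0(m^-,n^-)$. So $q$ is reflectionless and $h=h_0$.

Finally, we use \eqref{W1}, $S_x=-E^\dagger E$ and $YA-A^\dagger Y=iE^\dagger E$ to obtain
\[
1-|q|^2=-\partial_x\big(ES^{-1}E^\dagger\big)=\big(ES^{-1}\Gamma^{-1}\big)H\big(ES^{-1}\Gamma^{-1}\big)^\dagger>0 .\qedhere
\]
\end{proof}

\subsection{Classification of reflectionless potentials}

\begin{theorem}\label{T5}
Every reflectionless potential is given by \eqref{sol} at $t=0$, for an admissible set that is unique up to ordering. In particular, $h$ has finitely many zeros. They all lie in $|z|\le1$, those on the circle are simple, and for $N\ge2$ those inside can have any positions and orders.
\end{theorem}

\begin{proof}
\emph{Step 1: $h$ is rational.} By \eqref{J}, $|h|=1$ on the real axis. The right side of \eqref{h} is smooth for $\im z\ge0$, so it vanishes at $\pm1$. Thus $h$ is continuous in the closed half-plane, and it tends to $1$ at infinity. It is therefore a finite Blaschke product $P/\bar P$, where $P$ is monic with zeros in $\im z>0$ and $\bar P(z)=\overline{P(\bar z)}$.

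\emph{Step 2: $F$ has finite rank.} On the real axis $\bar Pm=Pm^-$. By Liouville's theorem both sides extend to one monic polynomial in $z$. Replacing $z$ by $D$, with the coefficients on the left, gives a differential operator $T$. It tends rapidly to $\bar P(D)$ at $+\infty$ and to $P(D)$ at $-\infty$, and $T=W\bar P(D)$.

For $\im z<0$, the function $Te^{izx}=P(z)m^-e^{izx}$ satisfies the eigenvalue equation of $\Lambda^\dagger$ with eigenvalue $2k$. Hence $\Lambda^\dagger T=T\Lambda_0^\dagger$, and so $T^\dagger\Lambda=\Lambda_0T^\dagger$. It follows that for $\im z>0$ the function $T^\dagger We^{izx}$ is a decaying eigenfunction of $\Lambda_0$. Its behavior at $+\infty$ identifies it as $P(z)e^{izx}$. Thus $T^\dagger W=P(D)$, and
\[
P(D)M=T^\dagger W^{-\dagger}=(W^{-1}T)^\dagger=P(D).
\]
So $P(D)F=0$, and then $P(D)\bar r=0$ by \eqref{C}.

Let $A$ have one Jordan block for each zero of $P$, of size equal to its order, and let $E=be^{iAx}$ as before. The entries of $E$ form a basis of $\ker P(D)$. Therefore $F=E(x)\Gamma E(y)^\dagger$ and $r^\dagger=EZ$, where $\Gamma$ is Hermitian, $Zq_+=0$, and \eqref{Ly} holds.

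\emph{Step 3: positivity.} Positivity of $I+F$ on $L^2(a,\infty)$ means $\Gamma+Y(a)^{-1}\ge0$. Since $Y(a)^{-1}\to0$ as $a\to-\infty$, we get $\Gamma\ge0$.

If $\Gamma v=0$, then \eqref{Ly} gives $Z^\dagger v=0$ and $\Gamma(A+A^{-1})^\dagger v=0$. The map $z\mapsto z+z^{-1}$ is univalent in the upper half-plane, so $A$ is a polynomial in $A+A^{-1}$. Hence the range of $\Gamma$ is $A$-invariant and contains the columns of $Z$. Restricting to this range only shortens the Jordan blocks, so we may assume $\Gamma>0$.

\emph{Step 4: the poles.} Let $v$ be the last basis vector of the block with eigenvalue $\theta$. By \eqref{Ly},
\[
|Z^\dagger v|^2=2\im\theta\,\big(|\theta|^{-2}-1\big)\,v^\dagger\Gamma v .
\]
So $|\theta|\le1$, and the last row of $Z$ in this block is non-zero exactly when $|\theta|<1$.

If $|\theta|=1$, then \eqref{Ly} shows that $\Gamma v$ is an eigenvector of $A+A^{-1}$ with eigenvalue $2k(\theta)$. It is thus a multiple of the first basis vector of the block. Since $v^\dagger\Gamma v>0$, the block has size one, and $\Gamma v$ is a positive multiple of $v$.

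On the remaining blocks $A+A^{-1}$ has its spectrum in the lower half-plane, so there \eqref{Ly} determines $\Gamma$ uniquely. The data are therefore those of an admissible set, which can be read off from $(F,r)$. Theorems \ref{T1} and \ref{T4} complete the proof.
\end{proof}

For $N=2$, the regular simple-pole and double-pole solutions of \cite{HMYZ} are thus the cases $d_j\le2$ of \eqref{sol}. The bound $|q|\le q_0$ also shows that the bright-bright profile in \cite[Fig.~1(b)]{HMYZ}, which exceeds the background, is not a reflectionless solution. It is drawn with a non-real value of a parameter that must be real.

\section{Conclusion}\label{S6}

The IST for the $N$-component defocusing Hirota equations with NZBC has been reduced to one scalar positive definite integral equation. The transform is bijective and solves the Cauchy problem for all time, with no condition on the zeros of the scattering coefficients or on the relative position of the boundary vectors. Its reflectionless part consists exactly of the regular solutions \eqref{sol}, with poles of arbitrary order.

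Some limitations remain. We assume smoothness and rapid convergence at $+\infty$, which is more than the integrability used for the direct problem in \cite{HMYZ}. If the initial value has no limit at $-\infty$, we do not prove that the solution stays bounded there. Lowering the regularity, and deriving long-time asymptotics from \eqref{rep}, are natural next steps.

\end{document}
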